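\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
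\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Non-formal generalized K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that compact generalized K\"ahler manifolds need not be formal. Simply connected counterexamples exist in every even real dimension at least $8$, and this bound is optimal. We obtain them by blowing up products of Hopf surfaces and K\"ahler manifolds, and then splitting off flat directions in the kernel of the torsion. Using torus quotients of Samelson spaces, we also show that formality can fail when both Hermitian structures are CYT, and that within this class the algebra generated by the second cohomology is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g,I)$ be a Hermitian manifold and set $\omega=g(I\cdot,\cdot)$. Exactly one of the connections preserving $g$ and $I$ has skew-symmetric torsion \cite{Bi}. It is called the \emph{Bismut connection}, and its torsion is the $3$-form
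\[
H=d\omega(I\cdot,I\cdot,I\cdot)=-d^c\omega,\qquad d^c=i(\dbar-\partial).
\]
The Hermitian structure is \emph{SKT} if $dH=0$, and \emph{CYT} if the Bismut connection induces a flat connection on the canonical bundle.

A \emph{generalized K\"ahler structure} consists of two Hermitian structures $(g,I_+)$ and $(g,I_-)$ whose Bismut connections $\nabla^+$ and $\nabla^-$ have torsions $H$ and $-H$, with $dH=0$. It is \emph{split} if $I_+$ and $I_-$ commute, and \emph{twisted} if $[H]\neq0$ in $H^3(M,\R)$. These structures were discovered by Gates, Hull and Ro\v cek \cite{GHR}, and Gualtieri \cite{Gu} identified them with the analogue of K\"ahler metrics in generalized complex geometry. Compact examples without K\"ahler metrics include even-dimensional semisimple Lie groups \cite{Gu}, Hopf and Inoue surfaces \cite{RSS,AG}, solvmanifolds \cite{FT}, blow-ups \cite{CG,LD} and mapping tori \cite{BF,BFG}.

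By a theorem of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}, a compact K\"ahler manifold is \emph{formal}: its de Rham algebra is connected to its cohomology by a chain of quasi-isomorphisms. In particular, its Massey products vanish. The proof rests on the $dd^c$-Lemma, and Gualtieri \cite{Gu2} showed that the K\"ahler identities, the Hodge decomposition and the $dd^c$-Lemma all have generalized K\"ahler counterparts. This leads to the following problem.

\begin{question}\label{q:main}
Is every compact generalized K\"ahler manifold formal?
\end{question}

The closest earlier result is due to Cavalcanti \cite{Ca}. He proved a formality theorem for a different differential graded algebra, attached to one of the generalized complex structures, and deduced that non-toral nilmanifolds carry no invariant generalized K\"ahler structure. So the usual source of non-formal symplectic and SKT manifolds is not available here. Brienza and Fino studied Question \ref{q:main} for their mapping tori in \cite{BF}. Brienza, Fino, Grantcharov and Verbitsky \cite{BFGV} proved that compact SKT and CYT manifolds with parallel Bismut torsion are formal. As far as we know, no non-formal compact generalized K\"ahler manifold has been exhibited, in any dimension or with any fundamental group.

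Our first result answers Question \ref{q:main} in the negative.

\begin{theorem}\label{thm:A}
For every $n\geq4$ there are infinitely many homotopy types of compact simply connected generalized K\"ahler manifolds of real dimension $2n$ with a non-zero triple Massey product. In the same dimensions there are non-formal compact split generalized K\"ahler manifolds with fundamental group $\Z$.
\end{theorem}

Compact simply connected manifolds of dimension at most $6$ are formal \cite{NM}, so the first statement covers all possible dimensions. For the corresponding symplectic results see \cite{BT,FM}.

The proof has two points of contact with the work of Brienza, Fino and Grantcharov \cite{BFG}. They construct generalized K\"ahler manifolds as discrete quotients of products such as $K\times(\C^2\setminus\{0\})$, with $K$ K\"ahler. They also show that the kernel of a parallel Bismut torsion is a parallel distribution, along which the universal cover splits. In Section \ref{sec:split} we assume only that the kernel contains suitable parallel vector fields, and we prove that an even number of them can be split off in such a way that the remaining factor is again generalized K\"ahler (Theorem \ref{thm:split}). In Section \ref{sec:blow} we blow up products of K\"ahler manifolds with $(\C^2\setminus\{0\})^k$ so that the $k$ dilation fields stay parallel and in the kernel. Dividing by $\Z^k$ gives split examples, and removing the dilation directions gives simply connected ones. In Section \ref{sec:massey} we choose two centres which are linked, and we show that their linking number is detected by a Massey product. Linking numbers were used in a similar way by Mart\'in-Merch\'an \cite{MM} for manifolds with holonomy $G_2$.

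In view of \cite{BFGV}, one may hope to recover formality under the CYT condition. Our second result excludes this.

\begin{theorem}\label{thm:B}
Let $\mathcal A\neq\Q$ be a finite-dimensional commutative graded $\Q$-algebra generated in degree $2$. There is a compact simply connected generalized K\"ahler manifold $(M,g,I_\pm)$ such that $(g,I_+)$ and $(g,I_-)$ are both CYT, and the subalgebra of $H^*(M,\Q)$ generated by $H^2(M,\Q)$ is isomorphic to $\mathcal A$. If $\mathcal A$ contains linearly independent elements $x,y$ of degree $2$ with $x^2=xy=0$, then $M$ is not formal.
\end{theorem}

This is proved in Sections \ref{sec:quot} and \ref{sec:coh}, where the discrete quotients of Samelson spaces considered in \cite{BFG} are replaced by quotients by tori. Example \ref{ex:16} is a non-formal instance of real dimension $16$.

The structures in Theorem \ref{thm:A} are twisted (Remark \ref{rem:twisted}). We do not address Question \ref{q:main} under the extra assumption $[H]=0$, or for non-simply connected manifolds of real dimension $6$.

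\section{Splitting off the kernel of the torsion}\label{sec:split}

In this section we show how to remove flat directions from a generalized K\"ahler manifold. These directions are totally real, so the complex structures have to be changed. We first recall a standard criterion.

\begin{lemma}\label{lem:int}
Let $(g,J)$ be an almost Hermitian structure, and let $\nabla$ be a connection with skew-symmetric torsion $H$ such that $\nabla g=0$ and $\nabla J=0$. Then $J$ is integrable if and only if $H(X,Y,Z)=0$ for all $X,Y,Z$ of type $(1,0)$. In this case $\nabla$ is the Bismut connection of $(g,J)$.
\end{lemma}

\begin{proof}
A complex vector has type $(1,0)$ if and only if it is orthogonal to all $(1,0)$-vectors for the complex bilinear extension of $g$. For $X,Y,Z$ of type $(1,0)$ we have
\[
g([X,Y],Z)=g(\nabla_XY-\nabla_YX,Z)-H(X,Y,Z)=-H(X,Y,Z).
\]
This proves the equivalence. The last assertion is the uniqueness of the Bismut connection.
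\end{proof}

\begin{theorem}\label{thm:split}
Let $(\hat M,g,I_\pm)$ be a generalized K\"ahler manifold, and let $t=(t_1,\dots,t_k):\hat M\to\R^k$ be a smooth map whose gradients $V_a=\operatorname{grad}t_a$ are complete. Assume that, for $I=I_+$ and for $I=I_-$,
\begin{enumerate}
\item the $2k$ fields $V_a$, $IV_a$ commute with each other and preserve $g$ and $I$;
\item $g(V_a,V_b)=2\delta_{ab}$ and $g(IV_a,V_b)=0$.
\end{enumerate}
Then $\iota_{V_a}H=0$, and $\hat M$ is isometric to $N\times\R^k$, where $N=t^{-1}(0)$. If $k$ is even, then $N$ admits a generalized K\"ahler structure with metric $g|_N$ and torsion $H|_N$.
\end{theorem}

\begin{proof}
Each $V_a$ is both Killing and a gradient, so it is parallel for the Levi-Civita connection. The $V_a$ generate an isometric action of $\R^k$. Since $V_a(t_b)=2\delta_{ab}$, every orbit meets $N$ exactly once and orthogonally. This gives the Riemannian splitting.

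Fix a sign, and let $I,\omega,\nabla$ be the corresponding complex structure, fundamental form and Bismut connection. Put $\xi_a=IV_a$. Then $\iota_{\xi_a}\omega=-dt_a$, and hence
\[
\iota_{\xi_a}d\omega=\mathcal L_{\xi_a}\omega-d\iota_{\xi_a}\omega=0.
\]
Since $\pm H=d\omega(I\cdot,I\cdot,I\cdot)$, we get $\iota_{V_a}H=0$. It follows that $\nabla V_a=0$, and therefore $\nabla\xi_a=0$. In particular, $\nabla$ restricts to a metric connection on $N$ with torsion $\pm H|_N$.

By (2) there is an orthogonal $\nabla$-parallel decomposition
\[
TN=\mathcal D\oplus\langle\xi_1,\dots,\xi_k\rangle,\qquad I\mathcal D=\mathcal D.
\]
For $k$ even, define an almost complex structure $J$ on $N$ by
\[
J|_{\mathcal D}=I|_{\mathcal D},\qquad J\xi_{2b-1}=\xi_{2b},\qquad J\xi_{2b}=-\xi_{2b-1}.
\]
It is orthogonal and $\nabla$-parallel. Its $(1,0)$-vectors are sums of elements of $\mathcal D^{1,0}$ and complex combinations of the $\xi_a$.

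Let $X,Y,Z\in\mathcal D^{1,0}$. Lemma \ref{lem:int}, applied to $I$, gives $H(X,Y,Z)=0$ and $H(V_a-i\xi_a,X,Y)=0$. The latter means that $H(\xi_a,X,Y)=0$. Moreover $H(\xi_a,\xi_b,\cdot)=0$, because the $\xi_a$ are parallel and commute. By Lemma \ref{lem:int} again, $J$ is integrable and its Bismut torsion is $\pm H|_N$. The two choices of sign give the required pair of complex structures.
\end{proof}

\section{A construction via blow-ups}\label{sec:blow}

We now produce manifolds to which Theorem \ref{thm:split} applies. General results on generalized K\"ahler blow-ups are proved in \cite{CG,LD}. Since we must keep track of the dilation fields, we work directly with the local potentials of \cite{GHR}.

Let $(X_1,J_1)$ and $(X_2,J_2)$ be complex manifolds. On $X_1\times X_2$ we write $d_j,d^c_j,\partial_j,\dbar_j$ for the operators along $X_j$, and we set $I_\pm=J_1\oplus(\pm J_2)$. The next lemma is well known \cite{GHR,AG}.

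\begin{lemma}\label{lem:gk}
On an open subset of $X_1\times X_2$, let $\omega_j$ be a positive section of the pull-back of $\Lambda^{1,1}T^*X_j$, for $j=1,2$. If
\begin{equation}\label{eq:gk}
d_1\omega_1=0,\qquad d_2\omega_2=0,\qquad \partial_2\dbar_2\omega_1+\partial_1\dbar_1\omega_2=0,
\end{equation}
then $\omega_\pm=\omega_1\pm\omega_2$ are the fundamental forms of a split generalized K\"ahler structure $(g,I_\pm)$.
\end{lemma}

\begin{proof}
The two forms define the same metric. As $d^c_\pm=d_1^c\pm d_2^c$, the first two equations give $d^c_\pm\omega_\pm=\pm(d_2^c\omega_1+d_1^c\omega_2)$. The differential of the form in brackets is $d_2d_2^c\omega_1+d_1d_1^c\omega_2=0$.
\end{proof}

Let $(K_1,\kappa_1)$ and $(K_2,\kappa_2)$ be compact connected K\"ahler manifolds, possibly points. Take $X_j=\C^k\times K_j$, with coordinates $z_1,\dots,z_k$ on the first copy of $\C^k$ and $w_1,\dots,w_k$ on the second. Put $R_a^2=|z_a|^2+|w_a|^2$ and
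\[
U=\{R_1\cdots R_k\neq0\}\subset X_1\times X_2,\qquad N_0=\{R_1=\dots=R_k=1\}=(\Sph^3)^k\times K_1\times K_2.
\]
The group $\Gamma=\R^k\times\T^{2k}$ acts holomorphically on $X_1$ and on $X_2$ by
\[
z_a\mapsto e^{s_a+i\alpha_a}z_a,\qquad w_a\mapsto e^{s_a+i\beta_a}w_a,
\]
and $N_0$ is a global slice for the action of $\R^k$ on $U$. The $\Gamma$-invariant forms
\[
\omega_1^0=\kappa_1+\sum_a\frac{i\,dz_a\wedge d\bar z_a}{R_a^2},\qquad
\omega_2^0=\kappa_2+\sum_a\frac{i\,dw_a\wedge d\bar w_a}{R_a^2}
\]
satisfy \eqref{eq:gk} on $U$, because $R_a^{-2}$ is harmonic on $\C^2\setminus\{0\}$. For $k=1$ and $K_2$ a point, this is the structure used for the mapping tori of \cite{BFG}.

\begin{definition}
A \emph{centre of the first kind} is a submanifold
\[
Z_1(S,p)=\{z_a=0\text{ for }a\in S\}\times\{p\}\subset X_1
\]
of complex codimension at least $2$, where $S\subset\{1,\dots,k\}$ and $p\in K_1$. A \emph{centre of the second kind} $Z_2(S,p)\subset X_2$ is defined in the same way, using $w$ and $K_2$. A finite family of centres is \emph{admissible} if centres of the same kind have distinct points $p$, and the index sets of any two centres of different kinds intersect.
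\end{definition}

Fix an admissible family. The preimages of its members in $U$ are pairwise disjoint, since $z_a$ and $w_a$ never vanish together. They meet $N_0$ in disjoint compact submanifolds $Y$. For a centre of the first kind, the functions $z_a$, $a\in S$, together with holomorphic coordinates $\zeta$ centred at $p$, identify a neighbourhood of $Y$ in $N_0$ with $B\times Y$, where $B$ is a complex ball. The same holds for the second kind.

Let $\tilde X_j$ be the blow-up of $X_j$ along its centres, and let $\hat M$ and $N$ be the preimages of $U$ and $N_0$ in $\tilde X_1\times\tilde X_2$. The action of $\Gamma$ lifts, and $N$ is a compact global slice for the action of $\R^k$ on $\hat M$. As a smooth manifold, $N$ is obtained from $N_0$ by replacing each $B\times Y$ with $\tilde B\times Y$, where $\tilde B$ is the blow-up of $B$ at the origin. By van Kampen's theorem, $\pi_1(N)\cong\pi_1(N_0)$.

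To a centre of the first or of the second kind we attach, respectively, the function
\[
\rho=|\zeta|^2+\sum_{a\in S}\frac{|z_a|^2}{|w_a|^2}\qquad\text{or}\qquad
\rho=|\zeta|^2+\sum_{a\in S}\frac{|w_a|^2}{|z_a|^2},
\]
defined on a $\Gamma$-invariant neighbourhood of its preimage in $U$. For small $\delta>0$ the sets $\{\rho\leq\delta\}$ are closed in $U$ and pairwise disjoint. Choose a smooth function $\chi$ on $[0,\infty)$ which equals $1$ near $0$ and is supported in $[0,\delta)$. Extending each term by zero, put
\[
f=\sum_{\text{first kind}}\chi(\rho)\log\rho\;-\sum_{\text{second kind}}\chi(\rho)\log\rho .
\]

\begin{lemma}\label{lem:blow}
For small $\varepsilon>0$ the forms
\[
\omega_1=\omega_1^0+\varepsilon\, i\partial_1\dbar_1f,\qquad
\omega_2=\omega_2^0-\varepsilon\, i\partial_2\dbar_2f
\]
extend smoothly to $\hat M$ and define a $\Gamma$-invariant split generalized K\"ahler structure $(g,I_\pm)$.
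\end{lemma}

\begin{proof}
Near a point of an exceptional divisor, $\rho$ is the product of $|h|^2$ and a positive smooth function, where $h$ is a local holomorphic equation of the divisor in $\tilde X_1$ or $\tilde X_2$. Thus
\begin{equation}\label{eq:log}
f=\pm\log|h|^2+\text{a smooth function}.
\end{equation}
Both $\partial_1\dbar_1$ and $\partial_2\dbar_2$ annihilate $\log|h|^2$ where $h\neq0$, so $\omega_1$ and $\omega_2$ extend smoothly. They are $\Gamma$-invariant, because $f$ is. The two contributions of $f$ to the last equation of \eqref{eq:gk} cancel. Hence \eqref{eq:gk} holds off the exceptional divisors, and everywhere by continuity.

By invariance, it is enough to check positivity at the points of the compact set $N$. The pull-back of $\omega_1^0$ is semipositive on $T\tilde X_1$. Its null vectors are the vectors tangent to the projective spaces contracted by $\tilde X_1\to X_1$. On such a projective space the extension of $i\partial_1\dbar_1f$ restricts to the Fubini--Study form of the Hermitian form $\rho$, taken with $w$ fixed. It is therefore positive on the non-zero null vectors of $\omega_1^0$. Compactness of the sphere bundle of $T\tilde X_1$ over $N$ gives $\omega_1>0$ for small $\varepsilon$. The same argument applies to $\omega_2$, since $-f=\log\rho$ near a centre of the second kind. We conclude by Lemma \ref{lem:gk}.
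\end{proof}

\begin{theorem}\label{thm:blow}
Let $N$ be the blow-up of $(\Sph^3)^k\times K_1\times K_2$ defined by an admissible family of centres. Then $N\times\T^k$ admits a split generalized K\"ahler structure. If $k$ is even, then $N$ admits a generalized K\"ahler structure.
\end{theorem}

\begin{proof}
The structure of Lemma \ref{lem:blow} descends to $\hat M/\Z^k\cong N\times\T^k$, which proves the first assertion.

For the second, let $P_a$ and $Q_a$ be the lifts of the holomorphic fields $z_a\partial_{z_a}$ and $w_a\partial_{w_a}$. The action of $\R^k$ is generated by
\[
V_a=P_a+\bar P_a+Q_a+\bar Q_a .
\]
The fields $I_\pm V_a=i(P_a-\bar P_a)\pm i(Q_a-\bar Q_a)$ come from $\T^{2k}$, so condition (1) of Theorem \ref{thm:split} holds.

The function $f$ depends on $(z_a,w_a)$ only through the ratio $|z_a|^2/|w_a|^2$. Hence
\[
u_a:=P_af=\bar P_af=-Q_af=-\bar Q_af
\]
is a real $\Gamma$-invariant function. It extends smoothly to $\hat M$ by \eqref{eq:log}: the field $P_a$ is tangent to the exceptional divisors, so $P_a(h)/h$ is holomorphic.

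Write $g=g^0+\varepsilon g^f$, according to the decomposition of the $\omega_j$. On the $a$-th copy of $\C^2\setminus\{0\}$ we have $g^0=2R_a^{-2}(|dz_a|^2+|dw_a|^2)$, so $g^0(V_a,\cdot)=d\log R_a^2$. Since $P_a$ and $Q_a$ are holomorphic,
\[
g^f(P_a,\cdot)=\dbar_1(P_af)=\dbar_1u_a,\qquad
g^f(Q_a,\cdot)=-\dbar_2(Q_af)=\dbar_2u_a .
\]
Adding these identities and their conjugates, we find $g^f(V_a,\cdot)=du_a$. Therefore
\[
V_a=\operatorname{grad}t_a,\qquad t_a=\log R_a^2+\varepsilon u_a .
\]
The invariance of $u_b$ now gives $g(V_a,V_b)=V_a(t_b)=2\delta_{ab}$ and $g(I_\pm V_a,V_b)=(I_\pm V_a)(t_b)=0$, which is condition (2).

By Theorem \ref{thm:split}, $t^{-1}(0)$ is generalized K\"ahler for $k$ even. It is diffeomorphic to $N$, as both are global slices for the action of $\R^k$.
\end{proof}

\section{Non-formal examples}\label{sec:massey}

We recall the obstruction that we shall use. Let $\alpha_1,\alpha_2,\alpha_3$ be closed $2$-forms with classes $a_1,a_2,a_3$, and suppose that $\alpha_1\wedge\alpha_2=du$ and $\alpha_2\wedge\alpha_3=du'$. The \emph{triple Massey product} is
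\[
\langle a_1,a_2,a_3\rangle=[u\wedge\alpha_3-\alpha_1\wedge u']\in H^5/(a_1H^3+a_3H^3).
\]
It is natural under pull-back, it can be computed in any model of the manifold, and it vanishes if the manifold is formal \cite{DGMS}.

\begin{lemma}\label{lem:link}
Let $N_0$ be a closed oriented manifold. Let $Y_0,\dots,Y_m$, $m\geq1$, be closed submanifolds with disjoint tubular neighbourhoods $U_j\cong B\times Y_j$, where $B\subset\C^2$ is a ball. Let $\pi:N\to N_0$ be obtained by replacing each $U_j$ with $\tilde B\times Y_j$, and let $e_j\in H^2(N,\R)$ be dual to $\pi^{-1}(Y_j)$. Assume that
\begin{enumerate}
\item $Y_1$ is homologous to zero in $N_0$;
\item there is a $4$-chain $D$ in $N_0$ whose boundary $C$ lies in $Y_0$, and whose intersection number $D\cdot Y_1$ is not zero.
\end{enumerate}
Then $\langle e_1,e_1,e_0\rangle$ is defined and non-zero.
\end{lemma}

\begin{proof}
Let $\tau$ be a closed compactly supported $2$-form on $\tilde B$ dual to the exceptional curve, so that $\int\tau^2=-1$. Let $\varphi$ be a compactly supported $4$-form on $B$ with integral $1$. Then $\tau^2+\pi^*\varphi=d\sigma$ for some compactly supported form $\sigma$ on $\tilde B$. Pulling back to the products and extending by zero, we get forms $\tau_j,\sigma_j$ on $N$ and $\varphi_j$ on $N_0$ such that
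\begin{equation}\label{eq:tau}
[\tau_j]=e_j,\qquad \tau_j^2=d\sigma_j-\pi^*\varphi_j,\qquad \tau_1\wedge\tau_0=0 .
\end{equation}
The form $\varphi_1$ is a Thom form of $Y_1$, so $\varphi_1=dv$ on $N_0$ by (1). Thus $u=\sigma_1-\pi^*v$ satisfies $du=\tau_1^2$, and the Massey product is defined and represented by $u\wedge\tau_0$.

Let $\gamma$ be a closed form on $Y_0$ which is Poincar\'e dual to $C$. We use the same letter for its pull-backs to $U_0$ and $\pi^{-1}(U_0)$, and we consider the class
\[
c=[\tau_0\wedge\gamma]\in H^{\dim N-5}(N,\R).
\]
Clearly $ce_1=0$. Every closed $3$-form $\eta$ on $U_0$ satisfies
\begin{equation}\label{eq:thom}
\int_{N_0}\eta\wedge\varphi_0\wedge\gamma=\pm\int_{Y_0}\eta\wedge\gamma=\pm\int_C\eta .
\end{equation}
Since $C$ bounds in $N_0$, Poincar\'e duality shows that $\varphi_0\wedge\gamma$ is exact on $N_0$. By \eqref{eq:tau} it follows that $ce_0=0$. So multiplication by $c$ annihilates $e_1H^3+e_0H^3$, and it remains to see that $[u\wedge\tau_0]\,c\neq0$.

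The form $\sigma_1$ vanishes on $\pi^{-1}(U_0)$, and $v$ is closed on $U_0$. Using \eqref{eq:tau}, \eqref{eq:thom} and Stokes' theorem, we obtain
\[
\int_Nu\wedge\tau_0^2\wedge\gamma=\int_{N_0}v\wedge\varphi_0\wedge\gamma=\pm\int_Cv=\pm\int_D\varphi_1=\pm D\cdot Y_1\neq0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In $\Sph^3=\{|z|^2+|w|^2=1\}$ consider the circles $L_z=\{z=0\}$ and $L_w=\{w=0\}$. The disc $\Delta=\{(z,w)\in\Sph^3 : w\in[0,1]\}$ has boundary $L_w$ and meets $L_z$ transversally in one point.

Take $k=2$ and $K_1=\CP^1$, and let $K_2$ be a point. For distinct points $p_1,\dots,p_m\in\CP^1$, $m\geq1$, the centres $Z_1(\{2\},p_j)$ and $Z_2(\{1,2\},\mathrm{pt})$ have complex codimension $2$ and form an admissible family. The corresponding submanifolds of $N_0=\Sph^3\times\Sph^3\times\CP^1$ are
\[
Y_j=\Sph^3\times L_z\times\{p_j\}\quad(1\leq j\leq m),\qquad Y_0=L_w\times L_w\times\CP^1 .
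\]
The blow-up $N_m$ is a simply connected $8$-manifold with $b_2(N_m)=m+2$, and it is generalized K\"ahler by Theorem \ref{thm:blow}.

The submanifold $Y_1$ is a boundary, because $L_z$ bounds a disc. For $q\in L_w$, the chain $D=\{q\}\times\Delta\times\CP^1$ has its boundary in $Y_0$ and meets $Y_1$ transversally in one point. By Lemma \ref{lem:link}, $N_m$ has a non-zero triple Massey product.

The product $N_m\times\CP^{n-4}$ is simply connected and generalized K\"ahler. It retracts onto $N_m$, so the pull-back of the Massey product is non-zero. For fixed $n$ these manifolds are distinguished by $b_2$. This proves the first statement.

For the second, take $k=1$, $K_1=K_2=\CP^1$, and the centres $Z_1(\{1\},p)$ and $Z_2(\{1\},p)$. In $N_0=\Sph^3\times\CP^1\times\CP^1$ they give
\[
Y_1=L_z\times\{p\}\times\CP^1,\qquad Y_0=L_w\times\CP^1\times\{p\}.
\]
Lemma \ref{lem:link} applies with $D=\Delta\times\CP^1\times\{p\}$, so the blow-up $N$ is a simply connected $7$-manifold with a non-zero Massey product. Hence $N\times\Sph^1\times\CP^{n-4}$ is not formal. It is split generalized K\"ahler by Theorem \ref{thm:blow}.
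\end{proof}

\begin{remark}\label{rem:twisted}
In both families $f$ vanishes near a copy of the first factor $\Sph^3$, provided that $\delta$ is small. There the torsion is that of the Hopf surface, which restricts to a non-zero multiple of the volume form of $\Sph^3$. So all these structures are twisted.
\end{remark}

\section{Torus quotients of Samelson spaces}\label{sec:quot}

In this section we construct generalized K\"ahler structures on quotients of compact Lie groups by tori, and we determine a condition under which they are CYT. The construction itself is not new. It is the geometric form of the coset models of Kazama and Suzuki \cite{KS}, condition \eqref{eq:anomaly} is the anomaly condition for gauged WZW models \cite{Wi}, and the quotient is a case of the reduction of \cite{BCG}. We give a direct proof, because we need the Bismut connections explicitly.

Let $G$ be a compact simply connected Lie group with a bi-invariant metric $\langle\cdot,\cdot\rangle$ and a maximal torus $T_G$. Let $\T^r$ be a torus with Lie algebra $\ft$, and let $\lambda,\mu:\T^r\to T_G$ be homomorphisms. We denote their differentials by the same letters. We assume that the action
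\[
s\cdot x=\lambda(s)\,x\,\mu(s)^{-1}
\]
of $\T^r$ on $G$ is free, and that
\begin{equation}\label{eq:anomaly}
\langle\lambda a,\lambda b\rangle=\langle\mu a,\mu b\rangle=:\langle a,b\rangle\qquad\text{for all }a,b\in\ft.
\end{equation}
The quotient $M=G/\T^r$ is a compact simply connected manifold. Put $\fp_+=(\mu\ft)^\perp$ and $\fp_-=(\lambda\ft)^\perp$. The torus acts on these subspaces of $\mathfrak g$ by $\Ad\circ\mu$ and $\Ad\circ\lambda$, respectively.

\begin{lemma}\label{lem:quot}
There are a metric $g$ and a closed $3$-form $H$ on $M$, together with isometric identifications $TM\cong(G\times\fp_\pm)/\T^r$, such that suitable principal connections on $G\to M$ induce connections $\nabla^\pm$ on $TM$ with torsion $\pm H$.
\end{lemma}

\begin{proof}
Let $\theta=x^{-1}dx$ and $\lambda'=\Ad_{x^{-1}}\circ\lambda$. Both transform by $\Ad_{\mu(s)}$ under the action. The fundamental field $X_a$ of $a\in\ft$ satisfies $\theta(X_a)=\lambda'a-\mu a$, and \eqref{eq:anomaly} gives
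\[
\langle\theta(X_a),\lambda'a\rangle=-\langle\theta(X_a),\mu a\rangle=\tfrac12|\theta(X_a)|^2 .
\]
This is positive for $a\neq0$. Hence the invariant distributions $\{\theta\perp\mu\ft\}$ and $\{\theta\perp\lambda'\ft\}$ are complementary to the orbits. Let $A_+$ and $A_-$ be their respective connection forms, and set
\[
F_\pm=dA_\pm,\qquad\beta=A_--A_+,\qquad\vartheta_\pm=\theta-(\lambda'-\mu)A_\pm .
\]
Then $\vartheta_+\perp\mu\ft$ and $\vartheta_-\perp\lambda'\ft$, and we have a horizontal equivariant form
\begin{equation}\label{eq:psi}
\psi:=\theta-\lambda'A_++\mu A_-=\vartheta_++\mu\beta=\vartheta_-+\lambda'\beta .
\end{equation}
Comparing the two orthogonal decompositions in \eqref{eq:psi}, we get
\begin{equation}\label{eq:metric}
g:=|\vartheta_+|^2=|\vartheta_-|^2,\qquad\langle\mu a,\psi\rangle=\langle a,\beta\rangle=\langle\lambda'a,\psi\rangle .
\end{equation}

The form $\vartheta_+$ identifies $(TM,g)$ with $(G\times\fp_+)/\T^r$. Let $\nabla^+$ be the connection induced on this bundle by $A_-$. Its exterior covariant derivative is $\mathrm D=d-[\mu A_-,\cdot\,]$, and its torsion is $\mathrm D\vartheta_+$. The form $\psi-\mu A_-=\theta-\lambda'A_+$ is a gauge transform of $-\lambda A_+$, so its curvature is $-\lambda'F_+$. Writing $\Psi(X,Y)=[\psi X,\psi Y]$, we obtain
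\begin{equation}\label{eq:structure}
\mathrm D\psi=-\Psi-\lambda'F_++\mu F_-,\qquad \mathrm D\vartheta_+=-\Psi+(\mu-\lambda')F_+ .
\end{equation}
Since $\mathrm D\vartheta_+$ takes values in $\fp_+$, equations \eqref{eq:psi}--\eqref{eq:structure} yield
\begin{equation}\label{eq:H}
\langle\mathrm D\vartheta_+(X,Y),\vartheta_+Z\rangle=\langle\mathrm D\vartheta_+(X,Y),\psi Z\rangle=-\langle[\psi X,\psi Y],\psi Z\rangle=:H(X,Y,Z).
\end{equation}
Thus the torsion of $\nabla^+$ is the $3$-form $H$.

The inversion of $G$ interchanges $\lambda$ with $\mu$ and $A_+$ with $A_-$. It replaces $\vartheta_+$ by $-\Ad_x\vartheta_-$ and $\psi$ by $-\Ad_x\psi$. Therefore $-\Ad_x\vartheta_-$ identifies $(TM,g)$ with $(G\times\fp_-)/\T^r$, and the connection $\nabla^-$ induced by $A_+$ has torsion $-H$.

It remains to compute $dH$. The Jacobi identity gives $\langle\Psi\wedge\Psi\rangle=0$, so
\[
dH=-\langle\Psi\wedge\mathrm D\psi\rangle=\langle\Psi\wedge\lambda'F_+\rangle-\langle\Psi\wedge\mu F_-\rangle .
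\]
From $\mathrm D\vartheta_+\perp\mu\ft$ and \eqref{eq:structure} we get
\[
\langle\Psi\wedge\mu F_-\rangle=\langle F_+\wedge F_-\rangle-\langle\lambda'F_+\wedge\mu F_-\rangle .
\]
The inversion preserves the right-hand side and turns the left-hand side into $\langle\Psi\wedge\lambda'F_+\rangle$. Hence $dH=0$.
\end{proof}

Fix a system of positive roots of $G$, and let $\varrho:T_G\to\Sph^1$ be the product of the positive roots, regarded as characters.

\begin{proposition}\label{prop:cyt}
If $\rk G-r$ is even, then $M$ admits a generalized K\"ahler structure $(g,I_\pm)$. If moreover $\varrho\circ\lambda$ and $\varrho\circ\mu$ are trivial, then both Hermitian structures are CYT.
\end{proposition}

\begin{proof}
Let $\mathfrak n\subset\mathfrak g_\C$ be the sum of the positive root spaces, and let $\mathfrak b=(\ft_G)_\C\oplus\mathfrak n$. Choose an orthogonal complex structure on the even-dimensional space $\ft_G\cap\fp_\pm$, and extend it to $\fp_\pm$ by declaring $\mathfrak n$ to be of type $(1,0)$. The result is orthogonal and $\Ad(T_G)$-invariant. It therefore defines an almost Hermitian structure $(g,I_\pm)$ with $\nabla^\pm I_\pm=0$.

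If $X$ has type $(1,0)$ for $I_+$, then $\psi X\in\mathfrak b$ by \eqref{eq:psi}. If $X$ has type $(1,0)$ for $I_-$, then $\Ad_x\psi X\in\mathfrak b$. Now $\langle[\mathfrak b,\mathfrak b],\mathfrak b\rangle=\langle\mathfrak n,\mathfrak b\rangle=0$. By \eqref{eq:H} and Lemma \ref{lem:int}, the $I_\pm$ are integrable, with Bismut connections $\nabla^\pm$. The first assertion follows from Lemma \ref{lem:quot}.

The torus acts on the top exterior powers of $\fp_+^{1,0}$ and $\fp_-^{1,0}$ by $\varrho\circ\mu$ and $\varrho\circ\lambda$. If these characters are trivial, then the canonical bundle of $I_\pm$ has a non-zero $\nabla^\pm$-parallel section.
\end{proof}

\section{Rational cohomology}\label{sec:coh}

We finally choose the action so as to prescribe the cohomology. For any free action as in Section \ref{sec:quot}, the quotient $M$ is homotopy equivalent to the pull-back of the diagonal fibration $G\to BG\to BG\times BG$ along $(B\lambda,B\mu)$ \cite{Es}. Write $H^*(BG,\Q)=\Q[P_1,\dots,P_l]$ and $H^*(B\T^r,\Q)=\Q[x_1,\dots,x_r]$. Then $M$ has the Sullivan model
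\begin{equation}\label{eq:model}
\Q[x_1,\dots,x_r]\otimes\Lambda(y_1,\dots,y_l),\qquad dx_i=0,\qquad dy_j=\lambda^*P_j-\mu^*P_j,
\end{equation}
where the $x_i$ have degree $2$ and the $y_j$ have odd degree at least $3$ (see \cite{KZ}). Let $\fa(\lambda,\mu)\subset\Q[x_1,\dots,x_r]$ be the ideal generated by the $dy_j$. It is the smallest ideal modulo which $\lambda^*$ and $\mu^*$ agree.

\begin{lemma}\label{lem:model}
The subalgebra of $H^*(M,\Q)$ generated by $H^2(M,\Q)$ is $\Q[x_1,\dots,x_r]/\fa(\lambda,\mu)$. If $x,y\in H^2(M,\Q)$ are linearly independent and $x^2=xy=0$, then $\langle x,x,y\rangle\neq0$.
\end{lemma}

\begin{proof}
The differential in \eqref{eq:model} lowers the number of odd generators by one. So a polynomial in the $x_i$ is exact if and only if it lies in $\fa(\lambda,\mu)$, which proves the first assertion.

Let $E$ be the span of the generators of degree $3$, and let $E_0\subset E$ be the kernel of $d$. Then $H^3=E_0$. Choose $u,u'\in E$ with $du=x^2$ and $du'=xy$. The Massey product is represented by $yu-xu'$. Every element of degree $4$ is closed, so no non-zero element of degree $5$ is exact. Finally, $yu-xu'\notin xE_0+yE_0$, because $x,y$ are independent and $u\notin E_0$.
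\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $\mathcal A=\Q[x_1,\dots,x_r]/\fa$, where $\fa$ is a homogeneous ideal with $\fm^\ell\subset\fa\subset\fm^2$ for $\fm=(x_1,\dots,x_r)$ and some $\ell\geq2$. Let $L_1,\dots,L_r$ be the standard characters of $\T^r$. The Chern character is a ring homomorphism
\[
\ch:R(\T^r)\otimes\Q\longrightarrow\Q[x_1,\dots,x_r]/\fm^{\ell+1},
\]
where $R(\T^r)$ is the representation ring. It is surjective, since $\ch(L_i-1)\equiv x_i$ modulo $\fm^2$.

Choose finitely many homogeneous generators of $\fa$, of polynomial degree at most $\ell$. For each of them, choose a virtual representation whose Chern character is a non-zero multiple of that generator modulo $\fm^{\ell+1}$. Add to this list the virtual representations $(L_i-1)^\ell$, $1\leq i\leq r$. The homogeneous components of the full Chern characters of the members of the list all lie in $\fa$, and they generate $\fa$.

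Every member of the list has $\ch_0=\ch_1=0$. So it is a difference $W_j-W_j'$ of unitary representations with the same dimension and the same determinant. After adding the inverse of this determinant to both, we may regard $W_j$ and $W_j'$ as homomorphisms from $\T^r$ to the diagonal torus of some $SU(n_j)$. Together they define homomorphisms
\[
\lambda_0,\mu_0:\T^r\longrightarrow G_0=\prod_jSU(n_j).
\]
The components of the Chern character generate $H^*(BSU(n_j),\Q)$, and hence $\fa(\lambda_0,\mu_0)=\fa$.

The resulting action on $G_0$ is free. Indeed, if $s=(s_1,\dots,s_r)$ fixes a point, then $\lambda_0(s)$ and $\mu_0(s)$ are conjugate. So every virtual character in the list vanishes at $s$. In particular $(s_i-1)^\ell=0$ for all $i$, that is, $s=1$.

Now let $G=G_0^4$, with the same bi-invariant metric on the four factors, and put
\[
\lambda=(\lambda_0,\lambda_0,\mu_0,\mu_0),\qquad\mu=(\mu_0,\mu_0,\lambda_0,\lambda_0).
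\]
The action is free, condition \eqref{eq:anomaly} holds, and $\fa(\lambda,\mu)=\fa$. Choose opposite systems of positive roots on the first two factors, and likewise on the last two. Then $\varrho\circ\lambda$ and $\varrho\circ\mu$ are trivial. If $r$ is odd, we add a factor $SU(2)$ on which $\lambda$ and $\mu$ are trivial, so that $\rk G-r$ is even in all cases. The theorem follows from Proposition \ref{prop:cyt} and Lemma \ref{lem:model}.
\end{proof}

\begin{example}\label{ex:16}
Let $G=SU(2)^6$, with the same metric on all factors. Identify the maximal torus of each factor with $\Sph^1$, with positive root $s\mapsto s^2$. Let $r=2$ and
\[
\lambda(s_1,s_2)=(s_1,s_2,s_1^{-1}s_2^{-1},1,1,1),\qquad
\mu(s_1,s_2)=(1,1,1,s_1,s_2,s_1^{-1}s_2^{-1}).
\]
The action is free, \eqref{eq:anomaly} holds, and both hypotheses of Proposition \ref{prop:cyt} are satisfied. Moreover
\[
\fa(\lambda,\mu)=\big(x_1^2,\;x_2^2,\;(x_1+x_2)^2\big)=\fm^2 .
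\]
Thus $M=(\Sph^3)^6/\T^2$ is a simply connected generalized K\"ahler $16$-manifold, both of its Hermitian structures are SKT and CYT, and $\langle x_1,x_1,x_2\rangle\neq0$.
\end{example}

\begin{remark}
Compact SKT and CYT manifolds with non-parallel Bismut torsion were constructed in \cite{ALL}. Example \ref{ex:16} shows in addition that the hypothesis of parallel torsion cannot be removed from the formality result of \cite{BFGV}, even for generalized K\"ahler manifolds.
\end{remark}

\end{document}
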